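\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bv}{\boldsymbol}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharper Bounds for Character Sums over GAPs]{Sharper Bounds for Character Sums over Generalized Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that the sum of a primitive character $\chi$ (mod $q$) over a proper generalized arithmetic progression $A\subset\Z_q$ of rank $r$ is $O_r(q^{1/2}(\log q)^r)$. We refine this for every $r\geq2$ in terms of the radical $q_0$ of $q$. For $r\geq 9$ our bound is
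\[ \sum_{n\in A}\chi(n)\ll_r q^{\frac12}\left((\log q)^{r-2}\log(q_0\log q)+(\log q_0)^r\right). \]
For powers of a fixed prime this is $q^{1/2}(\log q)^{r-2}\log\log q$, and we show that this order of magnitude is attained. For prime moduli, and for almost all moduli, we lower the exponent $r$ to $r/2$ for almost all characters.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\geq2$. A generalized arithmetic progression (GAP) of rank $r$ in $\Z_q=\Z/q\Z$ is a set
\begin{equation}\label{eq:gap}
A=\{a_0+a_1h_1+\cdots+a_rh_r:0\leq h_i<H_i\},\qquad 2\leq H_i\leq q,
\end{equation}
and it is proper when it has $H_1\cdots H_r$ elements. For a Dirichlet character $\chi$ (mod $q$), put
\[ S(\chi,r)=\max_A\Big|\sum_{n\in A}\chi(n)\Big|, \]
with $A$ running over the proper GAPs of rank $r$. Shao \cite{shao} extended the P\'olya--Vinogradov inequality by showing that every primitive $\chi$ satisfies
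\begin{equation}\label{eq:shao} S(\chi,r)\ll q^{\frac12}(\log q)^r. \end{equation}
Here and below, implied constants depend at most on $r$. His proof completes the sum and takes absolute values of the Fourier coefficients of $A$. We improve \eqref{eq:shao} by finding cancellation in the completed sum.

\subsection{A bound for every primitive character}

Write $q_0=\prod_{p\mid q}p$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $r\geq2$ and $q\geq16$, and let $\chi$ (mod $q$) be primitive. Then
\[ q^{-\frac12}S(\chi,r)\ll (\log q)^{r-2}\log(q_0\log q)+(\log q_0)^r+(\log q)^{\frac{3r}4}(\log\log q)^{\frac r2}. \]
\end{thm}

This contains \eqref{eq:shao}, and is stronger whenever $q_0=q^{o(1)}$. For $r\geq9$ the last term can be dropped. In the first term, neither the exponent $r-2$ nor the factor $\log\log q$ can be reduced.

\begin{thm}\label{thm:lower}
Let $r\geq3$ and $q=p^n$, where $p$ is prime and $n$ is large in terms of $r$. Some primitive $\chi$ (mod $q$) satisfies
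\[ S(\chi,r)\gg q^{\frac12}(\log q)^{r-2}\log\log q. \]
\end{thm}

Thus for $r\geq9$ and $q=p^n$, with $n$ large and $p\leq n$, we obtain the exact order
\[ \max_{\chi\text{ primitive}}S(\chi,r)\asymp q^{\frac12}(\log q)^{r-2}\log\log q. \]

For comparison, in rank one the extremal order is $q^{1/2}\log\log q$ under GRH, by work of Paley \cite{paley} and of Montgomery and Vaughan \cite{mv77}. Goldmakher \cite{goldmakher} improved the P\'olya--Vinogradov inequality unconditionally for smooth moduli and for moduli with small radical. A zero-free half-plane for Dirichlet $L$-functions has recently been announced \cite{openai}. It bears on sums over initial intervals, whereas in higher rank one meets short intervals in arbitrary position, and we do not use it. In higher rank, there are estimates for small GAPs by Chang \cite{chang}, by Fouvry, Kowalski and Michel \cite{fkm}, and by Alsetri and Shao \cite{as}, and there is an analogue of \eqref{eq:shao} for Bohr sets by Hanson \cite{hanson}. These do not lower the bound for $S(\chi,r)$.

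\subsection{A bound for almost all characters}

When $q$ is prime, Theorem \ref{thm:main} gives only \eqref{eq:shao}, and we are unable to improve that bound for every character. We can, however, halve its exponent outside a small exceptional set.

\begin{thm}\label{thm:typical}
Let $r\geq2$. Suppose that $q$ has at most $(\log q)^{1/3}$ distinct prime factors and that its powerful part is at most $\exp((\log q)^{1/3})$. Then, with at most $\varphi(q)\exp(-\sqrt{\log q})$ exceptions, the primitive characters modulo $q$ satisfy
\[ S(\chi,r)\ll q^{\frac12}(\log q)^{\frac r2}. \]
\end{thm}

The hypotheses hold for all large primes and for almost all integers. The exceptional set does not depend on the GAP. In rank one, Montgomery and Vaughan \cite{mv79} showed that the typical size is $q^{1/2}$.

\vspace{5 mm}
We now outline the proof of Theorem \ref{thm:main}. The completed sum splits into $O((\log q)^r)$ dyadic pieces, each of size $O(q^{1/2})$. Along suitable lines $\chi$ is a polynomial phase, an idea that goes back to Postnikov \cite{postnikov} (see also \cite{iwaniec}). Summing along these lines saves one logarithm. Most lines carry a phase that oscillates, and this saves almost all of a second logarithm.

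Section \ref{sec:approx} contains the Diophantine result behind the second saving, and Section \ref{sec:hilbert} treats the sum along one line. Section \ref{sec:fourier} sets up the decomposition. Theorems \ref{thm:main} and \ref{thm:typical} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:open} records what remains open.

Throughout, we may assume that $q$ is large in terms of $r$. We write $\ell=\log\log q$, $e(x)=\exp(2\pi\mathrm{i}x)$, $e_q(x)=e(x/q)$ and $\Delta f(x)=f(x+1)-f(x)$. The distance from $x$ to $\Z$ is $\|x\|$, and $v_p$ is the $p$-adic valuation.

\section{Rational Approximations to Polynomials in Short Intervals}\label{sec:approx}

The next proposition says that a polynomial is rarely very close to a fraction with small denominator, unless it is close to a rational polynomial. It is important that the interval may be as short as a power of the degree. The proof combines a determinant argument in the style of Bombieri and Pila \cite{bp} with Tur\'an's second moment method.

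\begin{prop}\label{prop:approx}
Let $K\geq2$ and $W\geq K^{20}$ be integers, let $0<\delta\leq W^{-20K}$, and let $f\in\R[x]$ have degree at most $K$. Let $E$ be the set of integers $m\in[1,W]$ such that $\|D_mf(m)\|\leq\delta$ for some positive integer $D_m\leq W^{1/4}$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $|E|\ll W\left(\log(K\log W)/\log W\right)^2$.
\item[(b)] There is a positive integer $D\leq W^{8K}$ with $\|D\Delta^df(0)\|\leq W^{11K}\delta$ for all $0\leq d\leq K$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $|E|\geq5K$ and that the coefficients of $f$ lie in $[0,1)$. For $m\in E$ choose $z_m\in D_m^{-1}\Z$ with $|z_m-f(m)|\leq\delta$. Consider the integer matrix with rows
\[ D_m\,(1,m,\ldots,m^{2K-1},z_m,mz_m,\ldots,m^{K-1}z_m),\qquad m\in E. \]
Its entries are at most $W^{O(K)}$ in size. Column operations replace $z_m$ by $z_m-f(m)$. Hence each minor of order $3K$ has size at most $(3K)!\,W^{5K^2}\delta^K<1$, and so vanishes. By Cramer's rule there are $g,h\in\Z[x]$, not both zero, with $\deg g<2K$, $\deg h<K$ and coefficients of size $W^{O(K^2)}$, such that
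\[ h(m)z_m=g(m)\qquad(m\in E). \]
Since $|E|\geq2K$, we have $h\neq0$. After cancelling the common factor and deleting fewer than $K$ points from $E$, we may assume that $g$ and $h$ are coprime. The bound on the coefficients survives, by Gelfond's inequality for heights of factors.

Suppose first that $h$ is constant, and put $Z=g/h$. Fix a set $E_0\subset E$ of $4K$ points, and for $m\in E_0$ let
\[ \Pi_m=D_m\prod_{m'\in E_0\setminus\{m\}}|m-m'|\leq W^{4K}. \]
Let $D$ be the least common denominator of the coefficients of $Z$. Given a prime $p$, Lagrange interpolation at the $2K$ points with the smallest $v_p(\Pi_m)$ shows that $v_p(D)\leq\frac1{2K}\sum_{m\in E_0}v_p(\Pi_m)$. Hence $D\leq W^{8K}$. Interpolation also gives $|f-Z|\leq W^{2K}\delta$ on $[0,W]$, and (b) follows.

Now suppose that $h$ has degree $\nu\geq1$. Let $h_1$ be its primitive part, and let $R\neq0$ be the resultant of $g$ and $h_1$. Then $\log|R|\ll K^3\log W$. For $m\in E$, the integer $h_1(m)$ divides $D_mg(m)$, and hence divides $D_mR$. Apart from $O(KW^{1/2})$ values of $m$ near the roots of $h_1$, we have $|h_1(m)|\geq W^{\nu/2}$, and therefore
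\begin{equation}\label{eq:smooth} \sum_{p\mid R}v_p(h_1(m))\log p\geq\frac\nu4\log W. \end{equation}
For each $p\mid R$, Gauss's lemma gives a factorization $h_1=\prod_{i\leq\nu}(\alpha_ix-\beta_i)$ over $\overline{\Q}_p$ with $\min(v_p(\alpha_i),v_p(\beta_i))=0$. Let $m_{p,i}$ be an integer $m\in[1,W]$ maximizing $v_p(\alpha_im-\beta_i)$. Then $v_p(\alpha_im-\beta_i)\leq v_p(m-m_{p,i})$ for all integers $m\in[1,W]$. Put
\[ \Lambda_i(m)=\sum_{p\mid R}\ \sum_{\substack{a\geq1,\ p^a\leq W\\ p^a\mid m-m_{p,i}}}\log p. \]
Unless $m$ is one of the $O(K^4\log W)$ numbers $m_{p,i}$, \eqref{eq:smooth} implies that $\nu^{-1}\sum_i\Lambda_i(m)\geq\frac14\log W$. On the other hand, expanding the square gives
\begin{align*}
\frac1W\sum_{m\leq W}\Lambda_i(m)^2&\ll\Big(\sum_{p\mid R}\frac{\log p}p\Big)^2+\sum_{p\mid R}\frac{(\log p)^2}p+\frac{K^6(\log W)^4}W\\
&\ll(\log(K\log W))^2,
\end{align*}
because $R$ has $O(K^3\log W)$ prime factors. Now (a) follows from the inequalities of Cauchy and Chebyshev.
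\end{proof}

To apply this to characters, we compute the exact order of their differences.

\begin{lem}\label{lem:diff}
Let $\chi$ (mod $q$) be primitive. Let $y,b,c$ be integers with $(y,q)=1$, $2q_0\mid b$ and $q_0\mid c$. For $d\geq0$, the root of unity
\[ \prod_{i=0}^d\left(\frac{\chi(y+ic+b)}{\chi(y+ic)}\right)^{(-1)^{d-i}\binom di} \]
has order $q/(q,d!\,bc^d)$.
\end{lem}

\begin{proof}
Write the product as $\chi(U)$, where $U$ is the corresponding product of rational numbers. Fix $p^n\,\|\,q$, and put $X=b/y$ and $Y=c/y$ in the $p$-adic integers. Then $v_p(U-1)\geq v_p(2p)$, and
\[ \log U=\sum_{a\geq1}\sum_{s\geq0}\frac{(-1)^{a+s-1}}a\binom{a+s-1}sX^aY^s\sum_{i=0}^d(-1)^{d-i}\binom di i^s. \]
The inner sum is $0$ for $s<d$, is $d!$ for $s=d$, and is always a multiple of $d!$. Also $p$ divides $Y$, and divides $X^{a-1}/a$ for $a\geq2$. So the term $a=1$, $s=d$ dominates, and $v:=v_p(U-1)=v_p(\log U)=v_p(d!\,bc^d)$. Thus $U$ generates the group of classes modulo $p^n$ that are $1$ modulo $p^{\min(v,n)}$. By primitivity, the $p$-component of $\chi$ takes a value of order $p^{\max(0,n-v)}$ at $U$. These orders are pairwise coprime, and the lemma follows.
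\end{proof}

By Newton's formula, a function $\Z\to\R/\Z$ annihilated by $\Delta^{k+1}$ is given by a real polynomial of degree at most $k$. To make the differences vanish we use
\[ Q_k=\prod_{p^n\|q}p^{\lceil n/k\rceil},\qquad\text{for which}\quad q_0\mid Q_k,\quad q\mid Q_k^k,\quad Q_k\leq q_0q^{1/k}. \]

\begin{prop}\label{prop:density}
Let $\chi$ (mod $q$) be primitive, let $1\leq N\leq q$ and $\theta\in\R$, and let $b$ be a multiple of $2q_0$ with $q/(q,b)\geq N$. For $(y,q)=1$ define $\lambda(y)$ by
\[ e(\lambda(y))=e(\theta)\bar\chi(y+b)\chi(y), \]
and let $D(y)$ be the least positive integer with $\|D(y)\lambda(y)\|\leq N^{-1/2}$. Put $D(y)=\infty$ if $(y,q)>1$. Let $K\geq2$ and $W$ be integers with
\[ K^{20}\leq W\leq N^{1/(100K)},\qquad KQ_K\leq N^{1/8}. \]
Then for all integers $y,w$ with $(w,q)=1$,
\[ \#\{1\leq m\leq W:D(y+mQ_Kw)\leq W^{1/4}\}\ll W\left(\frac{\ell}{\log W}\right)^2. \]
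\end{prop}

\begin{proof}
We may assume that $(y,q)=1$. By Lemma \ref{lem:diff}, $\lambda(y+mQ_Kw)\equiv f(m)\pmod1$ for a polynomial $f$ of degree at most $K$. For $d\geq1$, the order of $\Delta^df(0)$ in $\R/\Z$ is $T_d=q/(q,d!\,bQ_K^d)$. We have $T_0\geq N$, $T_K=1$, and $T_d\geq N^{-1/8}T_{d-1}$ for $1\leq d\leq K$. Hence $N^{1/8}<T_d\leq N^{1/4}$ for some $1\leq d\leq K$. For this $d$ and every positive integer $D\leq W^{8K}<T_d$,
\[ \|D\Delta^df(0)\|\geq N^{-1/4}>W^{11K}N^{-1/2}. \]
So alternative (b) of Proposition \ref{prop:approx} fails for $\delta=N^{-1/2}$. Since $K\log W\leq\log q$, alternative (a) gives the result.
\end{proof}

\section{Upper Bound for a Discrete Hilbert Transform}\label{sec:hilbert}

Arkhipov and Oskolkov \cite{ao} proved that the symmetric partial sums of $\sum_{m\neq0}e(\Phi(m))/m$ are bounded in terms of the degree of the polynomial $\Phi$. We follow their strategy, keeping track of the degree and of the denominator of $\Phi$.

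We quote three classical estimates, in which $k\geq2$ and $C_0$ is an absolute constant. Vinogradov's mean value theorem \cite[Chapter VI]{karatsuba} gives, for integers $n,X\geq1$,
\begin{equation}\label{eq:vmvt}
\int_{[0,1]^k}\Big|\sum_{m=1}^Xe\Big(\sum_{s=1}^k\alpha_sm^s\Big)\Big|^{2kn}d\bv\alpha\leq(kn)^{C_0k^2n}X^{2kn-\frac{k(k+1)}2+k^2(1-\frac1k)^n}.
\end{equation}
Hua's estimate, with the constant of Chen \cite{chen}, states that
\begin{equation}\label{eq:hua}
\Big|\frac1D\sum_{m=1}^De_D(c_1m+\cdots+c_km^k)\Big|\leq e^{C_0k}D^{-1/k}\quad\text{if }(c_1,\ldots,c_k,D)=1.
\end{equation}
Vinogradov's estimate for oscillatory integrals \cite[Chapter 1]{ack} gives
\begin{equation}\label{eq:int}
\Big|\int_0^1e(\beta_1x+\cdots+\beta_kx^k)\,dx\Big|\leq e^{C_0k}\big(\max_s|\beta_s|\big)^{-1/k}.
\end{equation}

In this section $2\leq k\leq\log q$, $\Phi(x)=\sum_{s=0}^k\alpha_sx^s$ is a real polynomial, and
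\[ \eta=(\log q)^{-2r},\qquad B=\exp(C_1k^3\ell^2), \]
with $C_1$ large in terms of $r$. The first lemma is a form of Vinogradov's theorem on Weyl sums (compare \cite[Chapter 4]{baker}). We prove it because the dependence on $k$ matters.

\begin{lem}\label{lem:weyl}
Let $X$ be an integer with $B\leq X\leq q^2$, and suppose that $|\sum_{m=1}^Xe(\Phi(m))|\geq\eta X$. Then some positive integer $D\leq B$ satisfies $\|D\alpha_s\|\leq BX^{-s}$ for $1\leq s\leq k$.
\end{lem}

\begin{proof}
Below, $B_1,B_2,B_3$ are of size $\exp(O(k^3\ell^2))$, independently of $C_1$. For an integer $0\leq h\leq\eta X/4$, let $\alpha_s(h)$ be the coefficients of $\Phi(x+h)$. The Weyl sum has size at least $\eta X/4$ throughout the box in $(\R/\Z)^k$ with centre $(\alpha_s(h))_{s\geq1}$ and half-sides $\eta X^{-s}/(30k)$. By \eqref{eq:vmvt} with $n=\lceil4k\ell\rceil$, a maximal disjoint family of these boxes has at most $B_1$ members. Every box meets one of them. So there is a set $\mathcal S$ of at least $X/B_2$ values of $h$ such that
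\[ \|\alpha_s(h)-\alpha_s(h')\|\leq X^{-s}\qquad(h,h'\in\mathcal S,\ 1\leq s\leq k). \]
Let $d=h-h'$ and $P(x)=\Phi(x+d)-\Phi(x)$. Translating by $h'$ shows that, for $s\geq1$, the coefficient of $x^s$ in $P$ is within $2^{k+1}X^{-s}$ of an integer. Now $d\Phi'=\sum_{i<k}\mathsf b_id^iP^{(i)}/i!$, where the Bernoulli numbers $\mathsf b_i$ satisfy $k!\,\mathsf b_i\in\Z$. With $M=k!^2$, it follows that
\[ \|M(h-h')\alpha_s\|\leq\epsilon_s:=k^{O(k)}X^{1-s}\qquad(h,h'\in\mathcal S,\ 2\leq s\leq k). \]

Let $d_0\leq2B_2$ be the least positive difference of elements of $\mathcal S$. Put $D=Md_0$ and, for $s\geq2$, $\delta_s=\|D\alpha_s\|\leq\epsilon_s$. Some class modulo $d_0$ contains at least $X/(2B_2^2)$ elements of $\mathcal S$. As $h$ runs through this class in $[0,X]$, the point $Mh\alpha_s$ moves around $\R/\Z$ in steps of length $\delta_s$. If $\delta_s\neq0$, it visits an arc of length $2\epsilon_s$ at most $O(X\epsilon_s+\epsilon_s/\delta_s)$ times. Since $X\epsilon_s\leq k^{O(k)}$ and $X\geq B$, we obtain $\delta_s\leq B_3X^{-s}$.

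Finally, on each class modulo $D$, $e(\Phi(m))$ equals $e(\alpha_1m)$ times a function of modulus one and total variation $O(kB_3)$ on $[1,X]$. Partial summation gives $\eta X\ll DkB_3\|D\alpha_1\|^{-1}$, which settles $s=1$.
\end{proof}

\begin{prop}\label{prop:hilbert}
Let $B^{10}\leq N\leq q$. Let $\kappa:\R\to\C$ be smooth and supported in $[-q^2,q^2]$, with
\[ \kappa(x)\ll\frac1{N+|x|},\qquad\kappa'(x)\ll\frac1{(N+|x|)^2},\qquad\int_\R|\kappa(x)+\kappa(-x)|\,dx\ll1. \]
Let $m_0$ be any integer with $|m_0|\leq N^{1/2}$, and let $D_0$ be the least positive integer with $\|D_0\Delta\Phi(m_0)\|\leq N^{-1/2}$. Then
\[ \sum_{m\in\Z}\kappa(m)e(\Phi(m))\ll k^2\min\{1,e^{C_0k}D_0^{-1/k}\}+\eta\log q. \]
\end{prop}

\begin{proof}
Let $X$ be the largest integer in $[\eta N,q^2]$ such that $|\sum_{m=1}^Xe(\Phi(\pm m))|\geq\eta X$ for some choice of sign. If there is none, partial summation bounds the whole sum by $O(\eta\log q)$. Otherwise it gives this bound for the terms with $|m|>X$.

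By Lemma \ref{lem:weyl}, $\Phi=\alpha_0+R+\Psi$, where $R$ has rational coefficients with least common denominator $D\leq B$, $R(0)=0$, and $\Psi(x)=\sum_{s=1}^k\beta_sx^s$ with $|\beta_s|\leq BX^{-s}$. On $[-X,X]$ we have $|\Psi'|\leq k^2B/X\leq N^{-4/5}$. In particular $D_0\leq D$. The supremum and the total variation of $\kappa\, e(\Psi)$ on this interval are $O(N^{-4/5}\log q)$. Splitting into classes modulo $D$, we find that
\[ \sum_{|m|\leq X}\kappa(m)e(\Phi(m))=\frac{e(\alpha_0)}D\sum_{m=1}^De(R(m))\int_{-X}^X\kappa(x)e(\Psi(x))\,dx+O(\eta). \]
In view of \eqref{eq:hua}, it remains to show that the integral is $O(k^2)$. Up to $O(1)$ it equals
\[ \int_0^X\kappa(x)\big(e(\Psi(x))-e(\Psi(-x))\big)\,dx. \]
We may assume that $\Psi\neq0$, and define $X_0>0$ by $\sum_s|\beta_s|X_0^s=1$. For $x\leq X_0$ we have $|\Psi(\pm x)|\leq x/X_0$, so this range contributes $O(1)$. By \eqref{eq:int} and integration by parts, the range $2^iX_0\leq x\leq2^{i+1}X_0$ contributes $O(\min\{1,e^{C_0k}2^{-i/k}\})$. The sum over $i\geq0$ is $O(k^2)$.
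\end{proof}

\section{Dyadic Decomposition of the Fourier Coefficients}\label{sec:fourier}

Fix a proper GAP $A$ as in \eqref{eq:gap}, and put $\rho=q/|A|$. We work on the group
\[ \Gamma=\{(y,\bv x)\in\Z_q\times\R^r:x_i/H_i\equiv a_iy/q\ (\mathrm{mod}\ 1)\text{ for all }i\}. \]
Part (i) of the next lemma is essentially \cite[Proposition 2.1]{shao}.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item[(i)] The number of $(y,\bv x)\in\Gamma$ with $\bv x$ in a given box of sides $L_1,\ldots,L_r\geq1$ is $O(\rho L_1\cdots L_r)$.
\item[(ii)] If $L_i>0$ and $L_1\cdots L_r\geq1$, then some $(y,\bv x)\in\Gamma$ has $\bv x\neq\bv0$ and $|x_i|\leq L_i$ for all $i$.
\item[(iii)] Some $(y,\bv x)\in\Gamma$ has $(y,q)=1$ and $|x_i|\ll q_0$ for all $i$.
\item[(iv)] If $(y,\bv x)\in\Gamma$, $\bv x\neq\bv0$ and $|x_i|\leq H_i/N$ for all $i$, then $q/(q,y)\geq N$.
\end{enumerate}
\end{lem}

\begin{proof}
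(i) It suffices to treat a unit cube with centre $\bv\xi$. In such a cube $\bv x$ is determined by $y$. By properness and orthogonality,
\[ \sum_{y\in\Z_q}\prod_{i=1}^r\Big|\sum_{0\leq h<H_i}e\Big(h\Big(\frac{a_iy}q-\frac{\xi_i}{H_i}\Big)\Big)\Big|^2=q|A|, \]
and each point being counted contributes $\gg|A|^2$.

(ii) The projection of $\Gamma$ to $\R^r$ is a lattice that contains $\prod_iH_i\Z$ with index $q/(q,a_1,\ldots,a_r)\geq|A|$. Its covolume is therefore at most $1$, and Minkowski's theorem applies.

(iii) Put $m_i=\lfloor H_i/(2q_0)\rfloor$. Indices with $m_i=0$ impose no condition and will be ignored. If $\bv h\neq\bv0$ is an integer vector with $|h_i|<2m_i$, then $q\nmid q_0\sum_ih_ia_i$ by properness. So for a trigonometric polynomial $P$ of degree less than $2m_i$ in each variable $t_i$, the mean of $P((a_iy/q)_i)$ over $y\equiv1\pmod{q_0}$ equals $\int P$. Apply this to
\[ P_1=\prod_i\Big|\sum_{0\leq h<m_i}e(ht_i)\Big|^4,\qquad P_2=P_1\sum_im_i^2\sin^2(\pi t_i). \]
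Since $\int P_2\ll\prod_im_i^3\ll\int P_1$, some $y\equiv1\pmod{q_0}$ has $\|a_iy/q\|\ll1/m_i$ for all $i$.

(iv) If $q\mid Dy$, then $Dx_i/H_i\in\Z$ for all $i$.
\end{proof}

For $\bv j\in\Z_{\geq0}^r$ we write $|\bv j|=j_1+\cdots+j_r$.

\begin{lem}\label{lem:decomp}
Let $\chi$ be primitive. Then $q^{-1/2}|\sum_{n\in A}\chi(n)|$ is at most a sum of $3^r$ expressions $|\sum_{\bv j}c_{\bv j}|$, where
\[ c_{\bv j}=\frac1\rho\sum_{(y,\bv x)\in\Gamma}F(y,\bv x)\prod_{i=1}^rg_{i,j_i}(x_i). \]
In each expression, $F$ is $\bar\chi(y)$ times a unitary character of $\Gamma$, and each $j_i$ is either fixed at $0$ or runs over $2\leq2^{j_i}\leq2H_i$. The functions $g_{i,j}$ are smooth, are supported in $|x|\leq2^{j+1}$, and satisfy $g_{i,j}\ll2^{-j}$ and $g_{i,j}'\ll4^{-j}$. They are odd for $j\geq1$.
\end{lem}

\begin{proof}
With $\hat A(y)=\sum_{a\in A}e_q(ay)$, completion gives
\begin{equation}\label{eq:complete}
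\sum_{n\in A}\chi(n)=\frac1{\tau(\bar\chi)}\sum_{y\in\Z_q}\bar\chi(y)\hat A(y),\qquad|\tau(\bar\chi)|=q^{\frac12}.
\end{equation}
Fix a smooth even $\sigma$ supported in $[-\frac23,\frac23]$ with $\sum_{n\in\Z}\sigma(t+n)=1$. Then the sum over $y$ equals $|A|\sum_\Gamma\bar\chi(y)e_q(a_0y)\prod_iG_i(x_i)$, where
\[ G_i(x)=\Big(e\Big(x-\frac x{2H_i}\Big)-e\Big(-\frac x{2H_i}\Big)\Big)R_i(x),\qquad R_i(x)=\frac{\sigma(x/H_i)}{2\mathrm{i}H_i\sin(\pi x/H_i)}. \]
Fix a smooth even $\psi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $g_{i,0}=\psi G_i$, and $g_{i,j}(x)=(\psi(x/2^j)-\psi(x/2^{j-1}))R_i(x)$ for $j\geq1$. Then $G_i$ is $g_{i,0}$ plus two terms, each a character times $\pm\sum_{j\geq1}g_{i,j}$. Multiplying out proves the lemma.
\end{proof}

By Lemma \ref{lem:lattice}(i) we have $c_{\bv j}\ll1$, which already gives \eqref{eq:shao}.

\section{Upper Bounds on Character Sums}\label{sec:upper}

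\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix one of the expressions in Lemma \ref{lem:decomp}, and put
\[ L=C_2\big(\log q_0+(\log q)^{3/4}\ell^{1/2}\big), \]
with $C_2$ large. The terms with $|\bv j|\leq L$ contribute $O(L^r)$. Divide the others into nonempty shells $J<|\bv j|\leq2J$, with $J\in\{L,2L,4L,\ldots\}$. For a given shell let
\[ N=2^{J/(4r)}\leq q,\qquad k=\left\lceil\frac{100\log q}{\log N}\right\rceil\asymp\frac{\log q}J. \]
The choice of $L$ ensures that $q_0\leq N^{1/100}$, $Q_k\leq N^{1/50}$ and $B^{10}\leq N$. We shall prove that
\begin{equation}\label{eq:shell}
\sum_{J<|\bv j|\leq2J}c_{\bv j}\ll J^{r-2}(k^2\log q_0+k^5\ell).
\end{equation}

\emph{Step 1: choosing a direction.} Cut the shell into $O(1)$ pieces by cubes of side $\log N/\log2$. Let $\mathcal C$ be one piece, and fix $\bv j^*\in\mathcal C$. Apply Lemma \ref{lem:lattice}(ii) with $L_i=2^{j_i^*}N^{-4}$, and multiply the resulting element by $2Q_k$. We obtain $\beta=(b,\bv u)\in\Gamma$ with
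\[ \bv u\neq\bv0,\qquad|u_i|\leq2^{j_i}N^{-2}\qquad(\bv j\in\mathcal C,\ 1\leq i\leq r). \]
We represent $b$ by an integer multiple of $2Q_k$. By Lemma \ref{lem:lattice}(iv), $q/(q,b)\geq N$.

Split $\mathcal C$ further according to the first index $i$ that maximizes $|u_i|2^{-j_i}$, and consider one part. After relabelling, and changing the sign of $\beta$ if necessary, the maximizing index is $1$ and $u_1>0$.

Let $e(\theta)$ be the value at $\beta$ of the unitary character in $F$. Define $\lambda(y)$ and $D(y)$ as in Proposition \ref{prop:density}, and for $\gamma=(y,\bv x)\in\Gamma$ put
\[ \mu(\gamma)=\min\{1,e^{C_0k}D(y)^{-1/k}\}. \]
If $(y,q)>1$, then $F$ vanishes on $\gamma+\Z\beta$. Otherwise Lemma \ref{lem:diff} with $c=b$ shows that $F(\gamma+m\beta)=e(\Phi_\gamma(m))$ for a polynomial $\Phi_\gamma$ of degree at most $k$. Moreover $\Delta\Phi_\gamma(m)\equiv\lambda(y+mb)\pmod1$.

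\emph{Step 2: summing along lines.} Fix $j_2,\ldots,j_r$. The remaining index $j_1$ runs over an interval $[j^-,j^+]$, which we assume nonempty. Let $\Sigma=\sum_{j_1}c_{\bv j}$, and put
\[ G=\sum_{j^-\leq j\leq j^+}g_{1,j},\qquad V(\bv x)=\prod_{i\geq2}2^{j_i}g_{i,j_i}(x_i),\qquad Z=\rho u_12^{j_2+\cdots+j_r}. \]
Also put $N_\pm=2^{j^\pm}/u_1$. Since $u_1\geq H_1/q$, we have $N^2\leq N_-\leq N_+\leq2q$. Since the index $1$ is maximizing,
\begin{equation}\label{eq:dominant} |u_i|\leq2^{j_i}/N_+\qquad(i\geq2). \end{equation}
Each coset of $\Z\beta$ has exactly one element with $0\leq x_1<u_1$. Hence
\[ \Sigma=\frac1Z\sum_{\substack{\gamma=(y,\bv x)\in\Gamma\\0\leq x_1<u_1}}\ \sum_{m\in\Z}\kappa_\gamma(m)F(\gamma+m\beta),\qquad\kappa_\gamma(z)=u_1G(x_1+zu_1)V(\bv x+z\bv u). \]

The function $\kappa_\gamma$ is supported in $|z|\leq2N_++1$. We have $G(x)\ll(2^{j^-}+|x|)^{-1}$ and $G'(x)\ll(2^{j^-}+|x|)^{-2}$. By \eqref{eq:dominant}, the derivative of $V(\bv x+z\bv u)$ in $z$ is $O(1/N_+)$. Therefore
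\[ \kappa_\gamma(z)\ll(N_-+|z|)^{-1},\qquad\kappa_\gamma'(z)\ll(N_-+|z|)^{-2}. \]
If $j^-\geq1$, then $G$ is odd, and so $\kappa_\gamma(z)+\kappa_\gamma(-z)\ll(N_-+|z|)^{-2}+N_+^{-1}$. Otherwise $j^-=j^+=0$ and $\int|\kappa_\gamma|\ll1$. In both cases Proposition \ref{prop:hilbert} applies.

Let $T=\lfloor N^{1/2}\rfloor$, and define
\[ \mathcal B_C=\{(y,\bv x)\in\Gamma:|x_1|\leq CTu_1,\ |x_i|\leq C2^{j_i}\text{ for }i\geq2\}. \]
The translates $\mathcal B_7+15Tn\beta$, for $0\leq n\leq N_+/T$, are disjoint. By \eqref{eq:dominant} they lie in a box of sides $O(2^{j^+}),O(2^{j_2}),\ldots,O(2^{j_r})$. Lemma \ref{lem:lattice}(i) therefore gives
\begin{equation}\label{eq:slab} |\mathcal B_7|\ll TZ. \end{equation}
If $\kappa_\gamma$ is not identically zero, then $|x_i|\leq5\cdot2^{j_i}$ for $i\geq2$. For such $\gamma$ and $0\leq m_0<T$, the points $\gamma+m_0\beta$ are distinct elements of $\mathcal B_6$. Applying Proposition \ref{prop:hilbert} and averaging over $m_0$, we get
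\begin{equation}\label{eq:line}
\Sigma\ll k^2\mathcal M+\eta\log q,\qquad\text{where}\quad\mathcal M=\frac1{TZ}\sum_{\gamma\in\mathcal B_6}\mu(\gamma)\ll1.
\end{equation}

\emph{Step 3: moving across the lines.} For $i\geq2$, let $s_i$ be the least nonnegative integer with $|u_i|\leq2^{s_i}u_1$. By \eqref{eq:dominant}, $s_i\leq j_i$. Put
\[ t=\min_{i\geq2}(j_i-s_i),\qquad0\leq t\leq2J. \]
Since the $s_i$ depend only on $\beta$, each value of $t$ arises from $O(J^{r-2})$ tuples $(j_2,\ldots,j_r)$. We claim that, for a large constant $C_4$,
\begin{equation}\label{eq:thick}
\mathcal M\ll(k^3\ell/t)^2\qquad\text{if }t\geq C_4(\log q_0+k^3\ell).
\end{equation}

Take the element $(y,\bv x)$ of Lemma \ref{lem:lattice}(iii) and subtract $n\beta$, where $n$ is $x_1/u_1$ rounded towards zero. Since $q_0\mid b$, this gives $\gamma^*=(w,\bv x^*)$ with
\[ (w,q)=1,\qquad|x_1^*|\leq u_1,\qquad|x_i^*|\ll q_02^{s_i}\leq q_02^{j_i-t}\quad(i\geq2). \]
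Let
\[ K=\lceil C_3t^{-1}\log q\rceil,\qquad W=\lfloor N^{1/(100K)}\rfloor, \]
where $C_3$ is large and $C_4$ is large in terms of $C_3$. Then
\[ W\leq q^{1/K}\leq e^{t/C_3}\leq N^{1/100},\qquad\log W\asymp t/k\geq C_4\ell. \]
So the hypotheses of Proposition \ref{prop:density} hold. For $1\leq m\leq W$ we also have $mQ_K\leq T$ and $mQ_K|x_i^*|\ll q_0^2e^{2t/C_3}2^{j_i-t}$ for $i\geq2$. Hence $mQ_K\gamma^*\in\mathcal B_1$, and
\[ \sum_{\gamma\in\mathcal B_6}\mu(\gamma)\leq\sum_{\gamma\in\mathcal B_7}\frac1W\sum_{m=1}^W\mu(\gamma+mQ_K\gamma^*). \]
By Proposition \ref{prop:density}, the inner average is
\[ \ll\Big(\frac\ell{\log W}\Big)^2+e^{C_0k}W^{-1/(4k)}\ll\Big(\frac{k^3\ell}t\Big)^2. \]
Together with \eqref{eq:slab}, this proves \eqref{eq:thick}.

\emph{Step 4: summing over the scales.} By \eqref{eq:line} and \eqref{eq:thick}, the sum of $\mathcal M$ over $j_2,\ldots,j_r$ is $O(J^{r-2}(\log q_0+k^3\ell))$. The terms $\eta\log q$ contribute $O(1)$ in all. This proves \eqref{eq:shell}. Summing over the $O(\ell)$ shells gives
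\[ \sum_{\bv j}c_{\bv j}\ll L^r+(\log q)^2\log q_0\sum_JJ^{r-4}+(\log q)^5\ell\sum_JJ^{r-7}. \]
The second term is $O((\log q)^{r-2}\log q_0)$ if $r\geq5$, and is $O((\log q)^2\ell L^{r-3})=O(L^r)$ if $r\leq4$. The third is $O((\log q)^{r-2}\ell)$ if $r\geq8$, and is $O((\log q)^5\ell^2L^{r-7})=O(L^r)$ if $r\leq7$. The theorem follows.
\end{proof}

For Theorem \ref{thm:typical} we use a high moment over characters and shifts. As in Burgess's method and in \cite{fkm}, we also use that a large sum stays large when its interval is moved slightly.

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Let $q'$ be the powerful part of $q$, and $\omega$ the number of primes dividing $q$. Call $N$ admissible if it is a power of $2$ with $10\sqrt{\log q}\leq\log N\leq\ell\sqrt{\log q}$. For such $N$ put $k=\lceil3\log q/\log N\rceil$. Then
\[ \frac{k-1}2\geq\max\Big\{\omega,\frac{\log q}{\log N}\Big\},\qquad k^\omega=N^{o(1)}. \]
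For a divisor $q_2\geq N$ of $q/q'$ and a character $\psi$ (mod $q_2$), let
\[ U(\psi,z)=\max_\theta\Big|\frac1N\sum_{m=1}^N\bar\psi(z+m)e(m\theta)\Big|. \]
The $k$th power of this sum has at most $kN$ frequencies in $\theta$. So Cauchy's inequality and orthogonality give
\[ \sum_\psi\sum_{z\bmod q_2}U(\psi,z)^{2k}\leq kN\varphi(q_2)\,\mathbb E[\mathbf 1_{\mathcal E}R]. \]
Here $m_1,\ldots,m_k,m_1',\ldots,m_k'$ are independent uniform integers in $[1,N]$, $\mathcal E$ is the event $\sum m_i=\sum m_i'$, and $R$ is the number of roots modulo $q_2$ of $P(x)=\prod(x+m_i)-\prod(x+m_i')$.

Let $d$ be the product of the primes $p\mid q_2$ that divide every coefficient of $P$. Then $R\leq k^\omega d$. If $d$ has no prime factor above $4k^2$, then $d\leq(4k^2)^\omega$, and we use that $\mathcal E$ has probability at most $1/N$. Suppose instead that its largest prime factor is a given $p>4k^2$. Then $d\leq\min(p^\omega,q)\leq\min(p,N)^{(k-1)/2}$. Each $m_i'$ is congruent modulo $p$ to one of $m_1,\ldots,m_k$, and $\mathcal E$ determines $m_k'$. So this case occurs together with $\mathcal E$ with probability at most
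\[ N^{-1}(k/p+k/N)^{k-1}\leq N^{-1}\min(p,N)^{-(k-1)/2}. \]
We conclude that
\[ \sum_\psi\sum_zU(\psi,z)^{2k}\leq\varphi(q_2)k^{\omega+1}\big((4k^2)^\omega+\omega\big)=\varphi(q_2)N^{o(1)}. \]

If $U(\psi,z)>2N^{-1/(8k)}$ for some $z$, then $U(\psi,z+h)>N^{-1/(8k)}$ for $0\leq h\leq N^{1/2}$, and $\psi$ contributes at least $N^{1/4}$ to this moment. The proportion of such $\psi$ is thus at most $N^{-1/4+o(1)}$. Discard every $\chi$ whose component modulo $q_2$ has this property for some $N$ and $q_2$. There are at most $2^\omega$ choices of $q_2$, so at most $\varphi(q)\exp(-\sqrt{\log q})$ characters are discarded.

Let $\chi$ be a remaining primitive character, and let $|\bv j|\geq100r\sqrt{\log q}$. Take the largest admissible $N$ with $N^{3r}\leq2^{|\bv j|}$. Apply Lemma \ref{lem:lattice}(ii) with $L_i=2^{j_i}N^{-3}$ and multiply by $q'$. This gives $\beta=(b,\bv u)\in\Gamma$ with $q'\mid b$, $\bv u\neq\bv0$ and $|u_i|\leq2^{j_i}N^{-2}$. The number $q_2=q/(q,b)$ divides $q/q'$, is coprime to $b$, and is at least $N$ by Lemma \ref{lem:lattice}(iv). Hence
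\[ \Big|\frac1N\sum_{m=1}^NF(\gamma+m\beta)\Big|\leq2N^{-1/(8k)}\qquad(\gamma\in\Gamma). \]
A shift by $m\beta$ changes the weight $\prod_ig_{i,j_i}$ by $O(2^{-|\bv j|}/N)$. Averaging over these shifts and using Lemma \ref{lem:lattice}(i), we obtain, for some $c=c(r)>0$,
\[ c_{\bv j}\ll N^{-1/(8k)}\leq\exp\big(-c\min\{|\bv j|^2/\log q,\ \ell^2\}\big). \]
For smaller $|\bv j|$ we use $c_{\bv j}\ll1$. Summing gives $\sum_{\bv j}|c_{\bv j}|\ll(\log q)^{r/2}$.
\end{proof}

\section{Large Character Sums}\label{sec:lower}

We construct a character that imitates the phase $e(\alpha m_1\cdots m_{r-1})$. The logarithmic growth of multiple Hilbert transforms of such phases is familiar from Fefferman's example \cite{fefferman}. The last variable supplies a factor $\log\log q$, as in Paley's construction \cite{paley}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Below, $o(1)$ refers to $n\to\infty$, uniformly in $p$. Let $\mathcal F_Z(x)=\sum_{|m|<Z}(1-|m|/Z)e(mx)\geq0$ be the Fej\'er kernel. Put
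\[ d=r-1,\quad M=2(d+1)^d,\quad w_i=M+(d+1)^{i-1}\ \ (1\leq i\leq d),\quad w=\sum_iw_i. \]
For $\bv s\in\Z_{\geq0}^d$ with $|\bv s|\leq d$, the numbers $\bv s\cdot\bv w$ are distinct and less than $M(d+\frac12)$. Let $Q=p^a$, where $a=\lfloor n/(M(d+1)-2)\rfloor$. For large $n$,
\[ Q^{M(d+1)-2}\leq q\leq Q^{M(d+1)-1}. \]
Let $Y=p^{\lfloor a/(8d)\rfloor}$ and $T=\lfloor(\log q)^{1/5}\rfloor$, and let $P$ be the part of $T!$ coprime to $p$. Then $\log Y\asymp\log q$ and $P=Y^{o(1)}$.

\emph{The character.} The integer $c=P^{d+1}(1+q/(Q^wY))$ is coprime to $p$. Consider the characters $\chi$ (mod $q$) with
\[ \chi(-1)=(-1)^{d+1},\qquad\bar\chi(1+z)=e_q(c\log(1+z))\quad\text{for }Q^M\mid z, \]
where the logarithm is $p$-adic. They are primitive, and form a coset of the group of even characters modulo $Q^M$.

Let $p'$ run over the primes up to $T$ other than $p$. A nontrivial product of the $p'$ with exponents in $[-T^2,T^2]$ has numerator and denominator at most $\exp(T^4)<Q/2$. So it is not $\pm1$ modulo $Q^M$, and the mean of $\chi$ at this product over the coset is zero. It follows that, under the weight $\prod_{p'}\mathcal F_{T^2}(\arg\chi(p')/2\pi)$, each $1-\operatorname{Re}\chi(p')$ has mean $T^{-2}$. We can therefore fix $\chi$ in the coset with $\sum_{p'}(1-\operatorname{Re}\chi(p'))\leq1/T$. It satisfies
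\begin{equation}\label{eq:pretend}
\bar\chi(t)=(\sgn t)^{d+1}+o(1)\qquad(|t|\leq T,\ p\nmid t).
\end{equation}

Put $b_0=1$, $b_i=Q^{w_i}$ for $1\leq i\leq d$, and $b_{d+1}=q$. Each $b_{i+1}/b_i$ is an integer of size at least $Q$. Let
\[ Z_0=T,\qquad Z_1=Y^2,\qquad Z_2=\cdots=Z_d=\lfloor Y^{1/(2d)}\rfloor. \]
The numbers $y=\sum_{i=0}^dm_ib_i$ with $|m_i|<Z_i$ are distinct modulo $q$. Write $t=m_0$. If $p\mid t$, then $\chi(y)=0$. Otherwise $\bar\chi(y)=\bar\chi(t)\bar\chi(1+z)$ with $z=\sum_{i\geq1}m_ib_i/t$. Terms of degree above $d$ in $\log(1+z)$ vanish modulo $q$. Hence $\bar\chi(1+z)$ equals
\[ e\Big(\sum_{1\leq|\bv s|\leq d}\sigma_{\bv s}\Big(\frac{Q^{\bv s\cdot\bv w}}q+\frac{Q^{\bv s\cdot\bv w-w}}Y\Big)\Big),\qquad\sigma_{\bv s}=\frac{(-1)^{|\bv s|-1}P^{d+1}}{|\bv s|\,t^{|\bv s|}}\binom{|\bv s|}{\bv s}\prod_{i=1}^dm_i^{s_i}. \]
Here $\sigma_{\bv s}Q/Y$ is an integer and $|\sigma_{\bv s}|\leq Q^{1/2}$. Thus every term is either an integer or $O(Q^{-1/2})$, except the term $\sigma_{\bv s}/Y$ with $\bv s=(1,\ldots,1)$. This gives
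\begin{equation}\label{eq:model}
\bar\chi(y)=\bar\chi(t)e(\alpha_tm_1\cdots m_d)+O(Q^{-\frac12}),\qquad\alpha_t=\frac{(-1)^{d-1}(d-1)!\,P^{d+1}}{t^dY}.
\end{equation}
Note that $|\alpha_t|=Y^{-1+o(1)}$.

\emph{The progression.} Let
\[ A=\Big\{\sum_{i=0}^dh_i\frac q{b_{i+1}}:0\leq h_i<\Big\lfloor\frac{b_{i+1}}{2b_i}\Big\rfloor\Big\}. \]
This is a proper GAP of rank $r$, by uniqueness of mixed radix expansions. For $y$ as above, $y/b_{i+1}\equiv(m_i+O(Y^2/Q))b_i/b_{i+1}\pmod1$. Therefore
\[ \frac{\hat A(y)}q=\prod_{i=0}^d\nu(m_i)+O(Q^{-\frac12}),\qquad\nu(m)=\int_0^{1/2}e(mx)\,dx. \]
We have $\nu(0)=\frac12$, $\nu(m)=\mathrm{i}/(\pi m)$ for odd $m$, and $\nu(m)=0$ otherwise.

Average \eqref{eq:complete} over the translates $A+x$, using the probability measure $q^{-1}\prod_i\mathcal F_{Z_i}(xb_i/q)$ on $\Z_q$. Only our frequencies $y$ survive, and there are $O(Y^3)=o(Q^{1/2})$ of them. With $\nu_i(m)=\nu(m)\max(0,1-|m|/Z_i)$, \eqref{eq:model} gives
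\begin{equation}\label{eq:avg}
q^{-\frac12}S(\chi,r)\geq\Big|\sum_{p\nmid t}\bar\chi(t)\nu_0(t)I_t\Big|-o(1),
\end{equation}
where
\begin{align*}
I_t&=\sum_{m_1,\ldots,m_d}e(\alpha_tm_1\cdots m_d)\prod_{i=1}^d\nu_i(m_i)\\
&=2^{-d}+\mathrm{i}\Big(\frac{2\mathrm{i}}\pi\Big)^d\sum_{\substack{0<m_i<Z_i\\m_i\text{ odd}}}\sin(2\pi\alpha_tm_1\cdots m_d)\prod_{i=1}^d\frac{1-m_i/Z_i}{m_i}.
\end{align*}
The sum over $m_1$ is the Fej\'er mean of order $Y^2$ of $\frac\pi4\sgn\sin(2\pi x)$ at $x=\alpha_tm_2\cdots m_d$. Since $Y^{-3/2}\leq|x|\leq\frac14$, it equals $\frac\pi4\sgn\alpha_t+o(1)$. Summing over $m_2,\ldots,m_d$, we get
\[ I_t=(c_d+o(1))(\sgn t)^d(\log Y)^{d-1}, \]
with $c_d\neq0$ depending only on $d$. By \eqref{eq:pretend}, the nonzero terms in \eqref{eq:avg} all have the same argument up to $o(1)$. Hence
\[ q^{-\frac12}S(\chi,r)\gg(\log Y)^{d-1}\sum_{\substack{1\leq t\leq T/2\\(t,2p)=1}}\frac1t\gg(\log q)^{r-2}\log\log q.\qedhere \]
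\end{proof}

\section{Open questions}\label{sec:open}

Our results suggest that
\[ S(\chi,r)\ll q^{\frac12}(\log q)^{r-2}\log\log q \]
for all $r\geq3$ and all primitive characters. We have proved this when $r\geq9$ and $q_0$ is at most a fixed power of $\log q$, and we have neither proved nor disproved it in general.

The restriction on $r$ comes from the constant in \eqref{eq:vmvt}, which forces us to treat trivially the pieces with $|\bv j|$ below about $(\log q)^{3/4}$. The restriction on $q$ seems more serious. For prime $q$, our approach would need cancellation in $\sum_{m\leq N}\chi(z+m)e(m\theta)$ for $N=q^{\epsilon}$, uniformly in $z$ and $\theta$, even to reach $o(q^{1/2}(\log q)^r)$. This lies well below the Burgess range.

For prime moduli the truth may be far smaller than for prime powers. Can $(\log q)^{r/2}$ in Theorem \ref{thm:typical} be replaced by a power of $\log\log q$?

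\end{document}
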